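\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rsh}{r_{\rm sh}}
\newcommand{\rin}{r_{\rm in}}
\newcommand{\rout}{r_{\rm out}}
\newcommand{\Rep}{\operatorname{Re}}
\newcommand{\Imp}{\operatorname{Im}}

\title{Non-axisymmetric stability of the relativistic sonic geometry\\ for isothermal accretion in the Kerr metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider linear perturbations, of arbitrary azimuthal number $m$, of isothermal conical accretion onto a Kerr black hole of any subextremal spin. For small sound speed $c$ we prove that the stability of the shock-free transonic flow changes at a sharp value $\lambda_*$ of the specific angular momentum, slightly below the marginally bound value. For $\lambda<\lambda_*$ the acoustic horizon is the outer sonic point, and there is no growing or real-frequency mode for any $m$, superradiant frequencies included. For $\lambda>\lambda_*$ the horizon is the inner sonic point, and every $m$ from $1$ up to a constant times $1/c$ has a growing mode. The growth rate is found in closed form to leading order. For $\lambda$ strictly between the marginally stable and marginally bound values there are also two flows with a standing shock, and both are proved to be unstable. Among these cold flows, therefore, only the acoustic black hole formed at the outer sonic point of a shock-free flow is stable.
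\end{abstract}

\section{Introduction}

Sound in a transonic fluid propagates in an effective curved spacetime whose horizon is the sonic surface \cite{Moncrief,Unruh,Bilic}. Gas falling into a black hole is a natural example. When the gas rotates there can be two saddle type sonic points \cite{AZ}, and a stationary flow may pass through either of them, or through both with a standing shock in between. The resulting acoustic spacetime can persist only if the flow is stable.

Shaikh \cite{Shaikh} constructed the acoustic metric of isothermal conical accretion in the Kerr metric and computed its horizons and surface gravity. Stability was supported there by a standing wave analysis of subsonic flows and by a high frequency expansion. The perturbations depended only on time and radius, as they do in later extensions to other equations of state and disc models \cite{SD,Pal}. For such perturbations the inner of the two possible shocks is known to be unstable and the outer one stable \cite{Nakayama,YK,HVW}. For one dimensional nozzle flows, nonlinear stability has been proved with a shock \cite{RXX} and recently also with a sonic point \cite{OS}.

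Dependence on the azimuth changes the problem. The acoustic black hole rotates and amplifies sound, so its perturbations have no positive conserved energy. Moreover, non-accreting tori of constant angular momentum suffer from the Papaloizou--Pringle instability \cite{PP,Blaes85,GGN,Kojima}. Numerical and asymptotic studies indicate that accretion can suppress this instability \cite{Blaes87,GL}. On the other hand, simulations and numerical eigenvalue calculations find the outer shock unstable, in pseudo-Newtonian models \cite{MTK,GF} and in the Kerr metric \cite{NY}. We know of no proof, for these rotating transonic flows, of either stability for all $m$ or non-axisymmetric instability.

In the present work we prove both, in the model of \cite{Shaikh}, when the gas is cold. We also locate the threshold between them and compute the growth rate. The precise statement opens Sec.~\ref{sec:stab}. The mechanism of the instability is the known one of the principal mode of a narrow torus \cite{Blaes85,GGN}. What we show is that this mode survives the sonic point, the radiation of sound to infinity, and a moving shock that generates vorticity. The stability proof uses an idea of Dafermos and Rodnianski \cite{DR} for slowly rotating Kerr black holes: superradiant frequencies lie below the top of the potential barrier, and can then be controlled by virial currents.

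Sec.~\ref{sec:basic} contains the basic equations and Sec.~\ref{sec:stat} the stationary flows. In Sec.~\ref{sec:pert} we derive the acoustic metric and the perturbation equations for all $m$. Sec.~\ref{sec:stab} gives the stability analysis.

The gravitational constant, the speed of light and the black hole mass are set to one, and the signature is $(-+++)$. The letter $c$ denotes the constant sound speed, and $k=c^2$ is proportional to the temperature. The spin $a\in(-1,1)$ is fixed, with $a<0$ for retrograde flow. We write $C$ for positive constants that are independent of $c$ and $m$ and uniform over the stated range of $\lambda$. The symbols $O(\cdot)$ and $\asymp$ refer to such constants.

\section{Basic equations}\label{sec:basic}

\subsection{The background metric}

On the equatorial plane, with $\Delta=r^2-2r+a^2$,
\[
g_{tt}=-1+\frac2r,\qquad g_{t\phi}=-\frac{2a}{r},\qquad
g_{\phi\phi}=r^2+a^2+\frac{2a^2}{r},\qquad g_{rr}=\frac{r^2}{\Delta}.
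\]
The event horizon is at $r_H=1+\sqrt{1-a^2}$. For a specific angular momentum $\lambda\ge0$ we define
\begin{equation}
B=g_{\phi\phi}+2\lambda g_{t\phi}+\lambda^2g_{tt},\quad
D=g_{\phi\phi}+\lambda g_{t\phi},\quad
\Omega=\frac{\lambda r-2(\lambda-a)}{rD},\quad
W=\frac12\ln\frac{\Delta}{B}.
\end{equation}
Then $D^2=Bg_{\phi\phi}+\lambda^2\Delta$ and $1-\lambda\Omega=B/D$. The unit vector of circular motion with angular momentum $\lambda$ is $\tau=\tau^t(\partial_t+\Omega\partial_\phi)$, where $\tau^t=D/\sqrt{\Delta B}$ and $\tau_t=-e^{W}$.

We use the following standard facts \cite{BPT,AJS}. Let $\lambda_{\rm ms}<\lambda_{\rm mb}<\lambda_{\rm ph}$ belong to the marginally stable, marginally bound and photon orbits, and let $0\le\lambda<\lambda_{\rm ph}$.
\begin{itemize}
\item $B$ and $D$ are positive for $r\ge r_H$. Also $W\to-\infty$ at $r_H$, and $W=-1/r+O(r^{-2})$ at infinity.
\item The critical points of $W$ are the circular geodesics with
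\[
\lambda=\lambda_K(r)\equiv\frac{r^2-2a\sqrt r+a^2}{r^{3/2}-2\sqrt r+a}.
\]
There are none for $\lambda<\lambda_{\rm ms}$. For $\lambda>\lambda_{\rm ms}$ there are exactly two, a nondegenerate maximum $r_0$ and a nondegenerate minimum $r_c>r_0$.
\item $W(r_0)$ increases with $\lambda$. It vanishes at $\lambda_{\rm mb}$, where $r_0=r_{\rm mb}=(1+\sqrt{1-a})^2$.
\end{itemize}

Put $\mathcal P=r^2-3r+2a\sqrt r$ and $\mathcal K=r^2-6r+8a\sqrt r-3a^2$. Both are positive at $r_c$. At a critical point of $W$,
\begin{equation}\label{kep}
\Omega=\frac1{r^{3/2}+a},\qquad (\tau^t)^2=\frac{(r^{3/2}+a)^2}{r\mathcal P},\qquad
\Omega'=-\frac{2B}{\sqrt r\,D^2},\qquad W''=\frac{\mathcal K}{r\Delta\mathcal P}.
\end{equation}
The first two are the usual geodesic values. The third follows by differentiating $\Omega$ at fixed $\lambda$ and then inserting $\lambda_K$. The fourth follows by differentiating $W'(r;\lambda_K(r))=0$ and using $\partial_\lambda W=\Omega/(1-\lambda\Omega)$.

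Write $\Omega_c=\Omega(r_c)$. The function $rD(\Omega_c-\Omega)$ is a cubic in $r$ that is strictly convex for $r>0$. It vanishes at $r_c$, and by (\ref{kep}) it is negative at $r_0$. Hence
\begin{equation}\label{Omsign}
\Omega>\Omega_c\ \text{ on }[r_0,r_c),\qquad \Omega<\Omega_c\ \text{ on }(r_c,\infty).
\end{equation}

\subsection{Conservation equations}

Let $\rho$ be the rest mass density and $v^\mu$ the four-velocity. Put $h=\rho^k$, $\Pi_\mu=hv_\mu$ and $J^\mu=r^2\rho v^\mu$. The vertically averaged continuity and Euler equations for conical isothermal flow \cite{Shaikh} are
\begin{equation}\label{euler}
\partial_\mu J^\mu=0,\qquad v^\mu(\partial_\mu\Pi_\nu-\partial_\nu\Pi_\mu)=0,\qquad \mu,\nu\in\{t,r,\phi\}.
\end{equation}
We keep the $\phi$ derivatives in them. The indices $\alpha,\beta$ will run over $t,\phi$.

\subsection{Shock conditions}

Let a shock surface have outward unit normal $n$. On its upstream ($-$) and downstream ($+$) sides write $v_\pm=-V_\pm n+\sqrt{1+V_\pm^2}\,\tau_\pm$, with $\tau_\pm$ unit vectors tangent to the surface. We impose
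\begin{equation}\label{jump}
\rho_+V_+=\rho_-V_-,\qquad \tau_+=\tau_-,\qquad V_+=k\,\Xi(V_-,r).
\end{equation}
The first condition conserves mass. The second says that the tangential motion is not deflected, and for a stationary shock it makes $\lambda$ continuous.

Different forms of the third condition are in use for radiating shocks. We assume only that $\ln\Xi$ and its first derivatives remain bounded as $k\to0$, on compact subsets of $V_->0$, $r>r_H$. Conservation of the normal momentum flux $\rho(V^2+k)$ gives $\Xi=1/V_-$. The shock invariant $V^{2k-1}(\Delta V^2+kr^2)/(1+V^2)$ used in \cite{Shaikh} gives, by the implicit function theorem, $\Xi\to r^2(1+V_-^2)/(\Delta V_-)$. Both are covered.

\section{Stationary flows and the location of the acoustic horizon}\label{sec:stat}

In a stationary axisymmetric flow $\Pi_t$, $\Pi_\phi=-\lambda\Pi_t$ and $J^r$ are constant, and
\[
v=-Vg_{rr}^{-1/2}\partial_r+\sqrt{1+V^2}\,\tau .
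\]
The advective velocity is $u=V/\sqrt{1+V^2}$ and the Mach number is $M=u/c$. Eliminating $\rho$ between $\Pi_t$ and $J^r$ shows that $kF(M)+U(r)$ is constant, where
\[
F=-\ln M-\frac{1-k}{2k}\ln\frac{1-kM^2}{1-k},\qquad
U=W-k\ln(r\sqrt\Delta)=(1-k)W-k\ln(r\sqrt B).
\]
We have $F(1)=0$ and $F'=-s/M$, with $s=(1-M^2)/(1-kM^2)$. Thus $F\ge0$, and a branch passing smoothly through $M=1$ at $r_s$ does so at a maximum of $U$. Along it,
\begin{equation}\label{mach}
kF(M)=U(r_s)-U(r),\qquad \frac{M'}{M}=\frac{U'}{ks}.
\end{equation}

\subsection{Shock-free flows}

A smooth flow that is subsonic at infinity and supersonic at $r_H$ must have $r_s$ at the global maximum of $U$. If that maximum is unique, so is the flow, up to the normalization of $\rho$.

Fix $\lambda_1\in(\lambda_{\rm mb},\lambda_{\rm ph})$, let $0\le\lambda\le\lambda_1$, and take $k$ small. Beyond a fixed large radius, $U'=0$ reads $k=W'/(\ln r\sqrt\Delta)'=1/(2r)+O(r^{-2})$. This has one solution $\rout$, which is a nondegenerate maximum. Its inverse is analytic in $(k,\lambda)$, and
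\[
1/\rout=2k+O(k^2),\qquad U(\rout)=2k\ln k+O(k).
\]

Inside that fixed radius $U-(1-k)W$ is $O(k)$ together with its derivatives. If $\lambda$ stays a fixed amount below $\lambda_{\rm mb}$, then $U\le-1/C$ there, and $\rout$ is the global maximum. If $\lambda$ stays a fixed amount above $\lambda_{\rm ms}$, the critical points there are a maximum $\rin=r_0+O(k)$ and a minimum $r_c+O(k)$, with $U(\rin)=W(r_0)+O(k)$.

Near $\lambda_{\rm mb}$ the $\lambda$ derivative of $U(\rin)-U(\rout)$ is close to $\partial_\lambda W(r_{\rm mb})=1/(r_{\rm mb}\sqrt{1-a})>0$. The two maxima are therefore equal at exactly one value,
\begin{equation}\label{lstar}
\lambda_*=\lambda_{\rm mb}-2r_{\rm mb}\sqrt{1-a}\;c^2\ln\frac1{c^2}+O(c^2).
\end{equation}
The shock-free flow has $r_s=\rout$ for $\lambda<\lambda_*$, and $r_s=\rin$ for $\lambda>\lambda_*$.

\subsection{Flows with a shock}

Let $\lambda$ lie in a compact subinterval of $(\lambda_{\rm ms},\lambda_{\rm mb})$, so that $W<0$ everywhere. A shocked flow follows the supersonic branch from $\rout$ down to $\rsh$. There it jumps to the subsonic branch through $\rin$. On the upstream branch, in any compact range of $r$, Eq.~(\ref{mach}) gives
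\begin{equation}\label{upstream}
\tfrac12\ln(1+V_-^2)=-W+o(1),\qquad \tfrac12\big[\ln(1+V_-^2)\big]'=-W'+O(k).
\end{equation}
Thus $V_-\asymp1$, and (\ref{jump}) gives a post-shock Mach number $M_+(r)\asymp c$. With $L=\ln(1/c)$ we have $kF(M_+)=kL+O(k)$, and its $r$ derivative is $O(k)$.

The subsonic branch exists on $(\rin,r_e)$, where $r_e$ is the first radius at which $U$ returns to $U(\rin)$. This radius stays bounded as $k\to0$. The shock positions are the zeros of $U(\rin)-U(r)-kF(M_+(r))$. This function is negative at both ends of the interval and positive at $r_c$. At any zero either $r-\rin\asymp c\sqrt L$ or $r_e-r=O(kL)$. In both cases $|U'|\gg k$, so the derivative of the function has the sign of $-U'$. Hence there are exactly two shocks:
\begin{equation}\label{twoshocks}
\text{inner: }\ \rsh-\rin\asymp-W'(\rsh)\asymp c\sqrt L,\qquad
\text{outer: }\ W'(\rsh)\asymp1 .
\end{equation}

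\section{Linear perturbation and the acoustic metric}\label{sec:pert}

\subsection{The acoustic metric}

Since $h^2=-\Pi^\mu\Pi_\mu$, we have $\delta h=-v^\mu\delta\Pi_\mu$, and so
\[
\delta J^\mu=wG^{\mu\nu}\delta\Pi_\nu,\qquad
G^{\mu\nu}=g^{\mu\nu}+(1-k^{-1})v^\mu v^\nu,\qquad
G_{\mu\nu}=g_{\mu\nu}+(1-k)v_\mu v_\nu .
\]
Here $w=r^2\rho/h$. The $(t,r)$ block of $G^{\mu\nu}$ is the acoustic metric of \cite{Shaikh}. By the stationary equations $w\propto r/(M\sqrt B)$, and we normalize $\rho$ to make this an equality. Using $(1-k)(1+V^2)=1-ks$ we find
\begin{gather}
G^{rr}=\frac{\Delta s}{r^2},\qquad G_{tt}G_{\phi\phi}-G_{t\phi}^2=-k\Delta s,\nonumber\\
\Sigma\equiv G_{\phi\phi}=\frac{D^2-k\lambda^2\Delta s}{B},\qquad
\varpi\equiv-\frac{G_{t\phi}}{\Sigma}=\Omega-\frac{k\lambda\Delta s}{D\Sigma}.\label{Sigma}
\end{gather}
In the subsonic region $0<s<1$, $\Sigma\ge g_{\phi\phi}>0$, and $S\equiv G^{rt}/G^{rr}>0$. Near the horizon $S\simeq1/[2\kappa(r-r_s)]$, where $\kappa=\Delta\sqrt B\,|u'|/[(1-k)rD]$, evaluated at $r_s$, is the surface gravity found in \cite{Shaikh}.

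\subsection{The radial equations}

Take perturbations proportional to $e^{-i\omega t+im\phi}$ with $\omega\ne0$ and $\Imp\omega\ge0$. By complex conjugation we may assume $m\ge0$. Put $\sigma=\omega-m\Omega$. The background has no vorticity, so the $t$ and $\phi$ components of the linearized Euler equation give an advection equation for the vorticity amplitude, as in \cite{NY}:
\begin{equation}\label{adv}
q\equiv\omega\,\delta\Pi_\phi+m\,\delta\Pi_t,\qquad v^rq'=i\sigma v^tq .
\end{equation}
If $q=0$, then $\delta\Pi_\mu=\partial_\mu\psi$ with $\psi=i\delta\Pi_t/\omega$. We need $q\neq0$ only for $\Imp\omega>0$. In that case we define $\psi$ by $\delta\Pi_t+\Omega\,\delta\Pi_\phi=-i\sigma\psi$. The radial Euler equation then gives
\[
\delta\Pi_\mu=\partial_\mu\psi+\Lambda_\mu,\qquad
(\Lambda_t,\Lambda_r,\Lambda_\phi)=\frac q\sigma\Big(-\Omega,\,-\frac{i\Omega'}{\sigma},\,1\Big).
\]

Let $j=\delta J^r$ be the perturbation of the mass accretion rate. Since $G^{r\alpha}=G^{rr}Sv^\alpha/v^t$,
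\[
j=wG^{rr}(\delta\Pi_r-i\sigma S\psi),\qquad
\delta J^\alpha=Sj\,v^\alpha/v^t+w\hat G^{\alpha\beta}\delta\Pi_\beta .
\]
Here $\hat G^{\alpha\beta}=G^{\alpha\beta}-G^{\alpha r}G^{r\beta}/G^{rr}$ is the inverse of the block $G_{\alpha\beta}$. It differs from $g^{\alpha\beta}$ by a multiple of $v^\alpha v^\beta$, and $v^\beta\Lambda_\beta=0$. Write $(\psi,j)=e^{i\Theta}(R,I)$ with $\Theta'=\sigma S$. The formula for $j$ and the continuity equation become
\begin{equation}\label{system}
R'=\frac IP+f_1,\qquad I'=-QR+f_2,
\end{equation}
where
\begin{gather}
P=\frac{w\Delta s}{r^2},\qquad
Q=w\left[\frac{\Sigma(\omega-m\varpi)^2}{k\Delta s}-\frac{m^2}{\Sigma}\right],\label{PQ}\\
f_1=-e^{-i\Theta}\Lambda_r,\qquad f_2=-we^{-i\Theta}g^{\alpha\beta}\partial_\alpha\Lambda_\beta .\label{sources}
\end{gather}
For $q=0$ this is the acoustic wave equation
\begin{equation}\label{wave}
(PR')'+QR=0 .
\end{equation}

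\subsection{Boundary conditions}

A \emph{mode} is a nonzero perturbation that is smooth across the sonic radius and has neither vorticity nor sound entering from infinity. It is growing if $\Imp\omega>0$. No condition is needed in the supersonic region next to the black hole, where all characteristics point inward. By (\ref{adv}), a mode of a shock-free flow has $q=0$.

We use the standard theory of singular points \cite[Chs.~5 and 7]{Olver}. At $r_s$ the system for $(\psi,j)$ has a simple pole, with exponents $0$ and $i\sigma(r_s)/\kappa$. The second has nonpositive real part. So the homogeneous system has one analytic solution up to a factor, and the inhomogeneous system also has an analytic solution. We call these \emph{regular}. The regular solution of (\ref{wave}) is $(r-r_s)^{-i\sigma(r_s)/2\kappa}$ times an analytic function that does not vanish at $r_s$.

Infinity is an irregular singular point of rank one. The \emph{outgoing} solution is $e^{i\omega r/c}$ times a power of $r$ times an asymptotic series in $1/r$. The regular and outgoing solutions can be chosen analytic in $\omega$ for $\Imp\omega>0$. For such $\omega$ they satisfy, respectively,
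\begin{equation}\label{energy}
P\bar RR'=\int_{r_s}^r\big(P|R'|^2-Q|R|^2\big)dr,\qquad
-P\bar RR'=\int_r^\infty\big(P|R'|^2-Q|R|^2\big)dr .
\end{equation}

\subsection{Linear perturbation of the shock}

Displace the shock to $\rsh+\eta$, with $\eta\propto e^{-i\omega t+im\phi}$, and leave the upstream flow unperturbed. The restriction of $\Pi_\pm$ to the shock surface is $h_\pm\sqrt{1+V_\pm^2}\,\tau_\pm$. Since the downstream state is not sonic, (\ref{jump}) is locally equivalent to two requirements. The mass flux must be continuous, and the two restrictions must be proportional, with ratio
\[
\Upsilon(V_-,r)=\Big(\frac{V_-}{V_+}\Big)^{k}\sqrt{\frac{1+V_+^2}{1+V_-^2}},\qquad V_+=k\Xi .
\]
Linearizing, and recalling that $\Pi_\alpha$ and $J^r$ are constant, we get
\[
\delta\Pi_\alpha=(\Upsilon\Pi_{r-}-\Pi_{r+})\,\partial_\alpha\eta+\Pi_{\alpha+}\,\delta\ln\Upsilon,\qquad
j=(J^\alpha_+-J^\alpha_-)\,\partial_\alpha\eta .
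\]

The upstream normal velocity changes by $(V_-'-i\sigma\sqrt{g_{rr}}\,v^t_-)\eta$. The first derivatives of $\ln\Upsilon+\frac12\ln(1+V_-^2)$ are $O(k)$. With (\ref{upstream}) this gives
\[
\delta\ln\Upsilon=\big[W'+i\sigma\sqrt{g_{rr}}\,\tau^tu_-+O(k+k|\sigma|)\big]\eta .
\]
Normalize the amplitude by $h_+\sqrt{1+V_+^2}\,\eta=1$ and take $\Theta(\rsh)=0$. Then
\[
(\Upsilon\Pi_{r-}-\Pi_{r+})\eta=-\sqrt{g_{rr}}\,(u_--u_+),\qquad (\Pi_t+\Omega\Pi_\phi)_+\,\eta=-1/\tau^t .
\]
In $\delta\Pi_t+\Omega\,\delta\Pi_\phi$ the terms containing $u_-$ cancel, and $u_+=O(k)$. The data just behind the shock are therefore
\begin{gather}
R=\frac{W'+O(k+k|\sigma|)}{i\sigma\tau^t},\qquad
I=-i\sigma w\tau^t\Big(1-\frac{u_+}{u_-}\Big),\nonumber\\
|q|\le C(|\omega|+m)(|W'|+|\sigma|+k).\label{data}
\end{gather}
There is a mode precisely when the solution with these data is regular at $\rin$. Because $S>0$ and $v^r<0$, Eq.~(\ref{adv}) gives, for $\rin<r<\rsh$,
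\begin{equation}\label{qdecay}
|e^{-i\Theta}q|\le|q(\rsh)|\,e^{-T\Imp\omega},\qquad T(r)=\int_r^{\rsh}\frac{v^t}{|v^r|}\,dr .
\end{equation}

\section{Stability analysis}\label{sec:stab}

Define
\begin{equation}\label{Gamma}
\Gamma=\left.\frac{\sqrt3\;r\,(r^2-3r+2a\sqrt r)}{(r^{3/2}+a)^2\sqrt{r^2-6r+8a\sqrt r-3a^2}}\right|_{r=r_c}>0 .
\end{equation}

\begin{theorem}
Fix $a\in(-1,1)$, a number $\lambda_1\in(\lambda_{\rm mb},\lambda_{\rm ph})$, and a compact interval $\mathcal J\subset(\lambda_{\rm ms},\lambda_{\rm mb})$. There are $c_0,\varepsilon>0$ such that the following holds for $0<c<c_0$.
\begin{enumerate}
\item[(A)] If $0\le\lambda<\lambda_*$, the shock-free flow has no mode with $\Imp\omega\ge0$, $\omega\neq0$, for any $m$.
\item[(B)] If $\lambda_*<\lambda\le\lambda_1$, the shock-free flow has, for each integer $1\le m\le\varepsilon/c$, a growing mode with
\begin{equation}\label{growth}
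\omega=m\Omega_c+imc\,\Gamma\,\big[1+O(c+m^2c^2)\big].
\end{equation}
\item[(C)] If $\lambda\in\mathcal J$, the flow with the outer shock has growing modes satisfying (\ref{growth}) for the same values of $m$. The flow with the inner shock has a growing mode with $m=0$.
\end{enumerate}
\end{theorem}

\subsection{A bound on the frequency}

The following bound, of Howard's type \cite{Howard}, holds at any temperature.

\begin{lemma}\label{lem:howard}
Every mode of a shock-free flow has $m\ne0$ and $|\omega|<m\sup_{r\ge r_s}|\varpi|$.
\end{lemma}

\begin{proof}
Let $\Imp\omega>0$, and let $\langle\cdot\rangle$ be the average with weight $w\Sigma|R|^2/(\Delta s)$. Adding the identities (\ref{energy}) shows that $\langle(\omega-m\varpi)^2\rangle$ is a positive number $N$. So $\omega$ is a non-real root of the real quadratic $\omega^2-2m\langle\varpi\rangle\omega+m^2\langle\varpi^2\rangle-N$. Hence $|\omega|^2=m^2\langle\varpi^2\rangle-N$.

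For real $\omega$, $\Imp(P\bar RR')$ is constant. It is a positive multiple of $\omega$ at infinity and a negative multiple of $\omega-m\varpi(r_s)$ at $r_s$. Hence $\omega$ lies strictly between $0$ and $m\varpi(r_s)$.
\end{proof}

\subsection{Horizon at the outer sonic point: proof of (A)}

Suppose that there is a mode, necessarily with $m\ge1$. Put $y=r/r_s$ and $\zeta=1/y$, and define $x$ by $dx/dr=r\sqrt\Sigma/(r_s\Delta s)$. Eq.~(\ref{wave}) becomes
\begin{gather}
(pR_x)_x+p(\hat\sigma^2-A^2)R=0,\label{scaled}\\
p=\frac{\sqrt{\Sigma/B}}{M},\qquad
\hat\sigma=\frac{r_s}{c}(\omega-m\varpi),\qquad A=\frac{mr_s\sqrt{\Delta s}}{\Sigma}.\nonumber
\end{gather}

\paragraph{The coefficients.}
Since $1/r_s=2k+O(k^2)$ and $W$ is analytic in $1/r$, Eq.~(\ref{mach}) has the form
\[
-\ln M+\tfrac12(M^2-1)=2(\zeta-1-\ln\zeta)+k\times(\text{analytic in }\zeta,M,k,\lambda).
\]
At $k=0$ this is the isothermal Bondi relation. We solve it by the Morse lemma at $\zeta=M=1$ and by the implicit function theorem elsewhere, with $M/\zeta^2$ as the unknown near $\zeta=0$. It follows that $M/\zeta^2$ and $(1-M)/(1-\zeta)$ are positive and analytic in $(\zeta,k,\lambda)$ for $0\le\zeta\le1$ and small $k$, including $k=0$. The same is then true of
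\begin{equation}\label{coeffs}
\frac{dy/dx}{1-\zeta},\qquad \frac{A^2}{m^2\zeta^2(1-\zeta)},\qquad \zeta^2p .
\end{equation}
The first two equal $1$ at $\zeta=0$. Also $r_s\varpi/c$ is $c\zeta^2$ times an analytic function. Lemma~\ref{lem:howard} now gives
\begin{equation}\label{small}
|\hat\sigma|\le Cmc,\qquad |\hat\sigma_x|\le Cmc\,\zeta^3(1-\zeta).
\end{equation}

\paragraph{A current.}
In the rest of this subsection a dot denotes $d/dx$ or $-d/dx$, as specified. Consider a system
\begin{equation}\label{two}
\dot X_1=(\tfrac12\delta-i\hat\sigma)X_1+AX_2,\qquad
\dot X_2=(A+e)X_1+(i\hat\sigma-\tfrac12\delta)X_2,
\end{equation}
with $\delta$ real. Put $\mathcal N=|X_1|^2-|X_2|^2$, $\mathcal H=2\Rep(\bar X_1X_2)$ and $\mathcal T=|X_1|^2+|X_2|^2$. Then
\begin{align*}
\dot{\mathcal N}&=(\delta+2\Imp\hat\sigma)\mathcal T-2\Rep(eX_1\bar X_2),\\
\dot{\mathcal H}&=2A\mathcal T-4\Rep\hat\sigma\,\Imp(\bar X_1X_2)+2|X_1|^2\Rep e .
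\end{align*}
Suppose $|e|\le\min(\delta/2,A/4)$. Let $\theta(x)\in[0,\pi/2]$, and suppose $|\hat\sigma|\le A/4$ wherever $\theta\neq0$. Since $\Imp\hat\sigma\ge0$ and $\mathcal N^2+\mathcal H^2\le\mathcal T^2$, we obtain
\begin{equation}\label{current}
(\mathcal N\cos\theta+\mathcal H\sin\theta)^{\displaystyle\cdot}\ \ge\ \big(\tfrac12\delta\cos\theta+A\sin\theta-|\dot\theta|\big)\mathcal T .
\end{equation}
We use this to turn $\mathcal N>0$ at each end of the domain into $\mathcal H>0$ under the barrier. The points $1<y_0<y_1<y_2<y_3$ chosen below are independent of $c$, $m$ and $\lambda$. By (\ref{coeffs}) and (\ref{small}), $|\hat\sigma|\le A/4$ on $[y_0,y_3]$ for every $m\ge1$, once $c$ is small.

\paragraph{The horizon side.}
Let the dot be $d/dx$, and put $X_1=\sqrt{pA}\,R$ and $X_2=\sqrt{p/A}\,(\dot R+i\hat\sigma R)$. Then (\ref{scaled}) gives (\ref{two}) with
\[
\delta=\frac{\dot A}A+\frac{\dot p}p,\qquad e=\frac iA\Big(\dot{\hat\sigma}+\frac{\dot p}p\hat\sigma\Big).
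\]
On a sufficiently short interval $(1,y_1]$ we have $A\asymp m\sqrt{y-1}$, $\dot p/p=O(y-1)$, $\delta\ge1/C$ and $|e|\le Cc\sqrt{y-1}$. So the condition on $e$ holds for small $c$.

For the regular solution $\dot R+i\hat\sigma R=O(y-1)R$. Hence $X_2/X_1\to0$, and $\mathcal N>0$ near the horizon. Solve
\[
\frac{d\theta}{dy}=\frac1C\Big(\frac{\cos\theta}{y-1}+\sin\theta\Big),\qquad \theta(y_1)=\frac\pi2,
\]
backwards, with $C$ so large that the right side of (\ref{current}) is nonnegative. Because $\int dy/(y-1)$ diverges, $\theta$ reaches $0$ at some $y_0>1$. Set $\theta=0$ for $y<y_0$. Then (\ref{current}) gives $\mathcal H(y_1)>0$. As $\mathcal H=2p\,[\Rep(\bar RR_x)-|R|^2\Imp\hat\sigma]$, we conclude that
\begin{equation}\label{left}
\Rep(\bar RR_x)>0\quad\text{at }y_1 .
\end{equation}

\paragraph{The far side.}
Let the dot be $-d/dx$. Put $\chi=\sqrt p\,R$, $X_1=\sqrt A\,\chi$ and $X_2=(\dot\chi+i\hat\sigma\chi)/\sqrt A$. Now (\ref{two}) holds with
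\[
\delta=\frac{\dot A}{A}=\zeta+O(\zeta^2),\qquad
e=\frac1A\Big(i\dot{\hat\sigma}+\frac{(\sqrt p)_{xx}}{\sqrt p}\Big)=O(\zeta^2).
\]
Here we used that $\sqrt p$ is $y$ times an analytic function of $\zeta$, so that $(\sqrt p)_{xx}/\sqrt p=O(\zeta^3)$. Choose $y_2$ so large that for $y\ge y_2$ the condition on $e$ holds, $\min(\delta,A)\ge\zeta/2$, and $p_x>0$.

For the outgoing solution $\dot\chi+i\hat\sigma\chi=O(\zeta^2)\chi$, so $\mathcal N>0$ near infinity. Take $\theta=\pi/2-C^{-1}\ln(y/y_2)$, with $C$ large, until it vanishes at $y_3$, and $\theta=0$ beyond. Then (\ref{current}) gives $\mathcal H(y_2)>0$. Thus $|\chi|$ is decreasing in $x$ at $y_2$, and since $p_x>0$,
\begin{equation}\label{right}
\Rep(\bar RR_x)<0\quad\text{at }y_2 .
\end{equation}

On $[y_1,y_2]$, however,
\[
\big[p\Rep(\bar RR_x)\big]_x=p\big[|R_x|^2+(A^2-\Rep\hat\sigma^2)|R|^2\big]\ge0 .
\]
This contradicts (\ref{left}) and (\ref{right}), and proves (A).

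\subsection{Horizon at the inner sonic point: proof of (B)}\label{sec:B}

Fix $d>0$ such that $W''\ge1/C$ and $W\le W(r_0)-1/C$ on $[r_c-2d,r_c+2d]$. By (\ref{mach}), $M$ is exponentially small in $1/k$ on this interval. Up to exponentially small relative errors, $w$ and $P$ are there constant multiples of $e^{-W/k}$ times smooth positive functions independent of $k$. More generally, on any bounded interval where $M=O(c)$, Eq.~(\ref{mach}) gives
\begin{equation}\label{b}
b\equiv P'/P=-W'/k+O(1),\qquad b'=O(1/k),\qquad P\asymp w .
\end{equation}

Let $1\le m\le\varepsilon/c$, with $\varepsilon$ small and fixed, and let $\omega$ lie in the disc
\[
\mathcal D:\qquad |\omega-m\Omega_c-imc\Gamma|\le\tfrac12mc\Gamma .
\]
Then $\Imp\omega\asymp mc$ and $|\omega-m\varpi|\le Cm$. By (\ref{Omsign}) and (\ref{Sigma}),
\begin{equation}\label{signs}
\Rep(\omega-m\varpi)\le-\frac mC\ \text{ on }[\rin,r_c-d],\qquad
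\Rep(\omega-m\varpi)\ge\frac mC\ \text{ on }[r_c+d,\infty).
\end{equation}
So $\Imp Q$ has a fixed sign on each of these two intervals. On either side of $r_c$, let $z$ denote the logarithmic derivative of $R$ in the direction towards $r_c$. The next lemma shows that the region around $r_c$ is insensitive to what happens far from it.

\begin{lemma}\label{lem:transport}
Let $J=[r_c-2d,r_c-d]$, or let $J=[r_c+d,r_2]$, where $r_2\ge r_c+2d$ is bounded and $M=O(c)$ on $J$. Suppose that a solution of (\ref{wave}) satisfies, at the end of $J$ farther from $r_c$, either
\[
\text{(i) }\ \Imp z\,\Imp Q<0\qquad\text{or}\qquad\text{(ii) }\ |z|\le|b|/4 .
\]
Then $|z|\le Cm^2$ at the nearer end.
\end{lemma}

\begin{proof}
The two sides differ by a reflection of $r$, so take the left one. There $b\asymp1/k$, $|Q|/P\le Cm^2/k$, $|\Imp Q|/P\ge m^2/(Cc)$, and
\[
z'=-Q/P-z^2-bz .
\]
Let $z_+$ be the solution that vanishes at the far end. We have $|z_+|'\le Cm^2/k+|z_+|^2-b|z_+|$. Since $m^2k\le\varepsilon^2$, it follows that $|z_+|\le Cm^2$ on $J$.

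Let $z_-$ be the solution equal to $-b$ at the near end. The function $Y=z_-+b$ obeys $Y'=b'-Q/P+bY-Y^2$. The same argument, run backwards, gives $|Y|\le Cm^2$. Moreover
\[
(\Imp z_-)'=-\Imp Q/P+g\Imp z_-,\qquad g=-(2\Rep z_-+b)\asymp1/k .
\]
Integrating backwards from $\Imp z_-=0$, we see that at the far end $\Imp z_-$ has the sign of $\Imp Q$, and that $|\Imp z_-|\ge c/C$ there.

At the far end we therefore have $|z-z_-|\ge c/C$ in case (i), and $|z-z_-|\ge b/2$ in case (ii). In both cases the ratio $X=(z-z_+)/(z-z_-)$ starts with $|X|\le Cc^{-3}$. It satisfies $X'=-(z_+-z_-)X$, also through zeros of $R$, and $\Rep(z_+-z_-)\ge b/2$. So $X$ is exponentially small at the near end, and so is $z-z_+$.
\end{proof}

By (\ref{energy}) and (\ref{signs}), the regular solution satisfies (i) at $r_c-2d$, and the outgoing solution satisfies (i) at $r_c+2d$. Hence their logarithmic derivatives $z_{\rm L}$ and $z_{\rm R}$ obey
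\begin{equation}\label{input}
|z_{\rm L}(r_c-d)|+|z_{\rm R}(r_c+d)|\le Cm^2 .
\end{equation}
The rest of the proof uses only this bound and analyticity in $\omega$.

Put $\ell=c+|r-r_c|$. For $r_c-d\le r\le r_c$ we have $|Q|\le Cm^2P\ell^2/k$. The convexity of $W$ gives, for $r_c-d\le r'\le r$,
\[
\frac{P(r')}{P(r)}\le C\exp\Big[-\frac{(r'-r_c)^2-(r-r_c)^2}{Ck}\Big].
\]
Consequently
\begin{equation}\label{gauss}
\int_{r_c-d}^rP\ell^2\,dr'\le Ck\,P(r)\ell(r),\qquad P(r_c-d)\le CP(r)\ell(r).
\end{equation}
Now integrate $(Pz_{\rm L})'=-Q-Pz_{\rm L}^2$. If $|z_{\rm L}|\le Km^2\ell$ on $[r_c-d,r]$, then (\ref{input}) and (\ref{gauss}) give
\[
|z_{\rm L}(r)|\le C(1+K^2\varepsilon^2)\,m^2\ell(r).
\]
For $K$ large and then $\varepsilon$ small this improves the assumed bound. By continuity the bound holds up to $r_c$. The same applies to $z_{\rm R}$. Both are therefore finite and analytic in $\omega\in\mathcal D$ at $r_c$, and there
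\begin{equation}\label{match}
P(z_{\rm L}+z_{\rm R})=-\int_{r_c-d}^{r_c+d}Q\,dr+O\big(m^4c^3P(r_c)\big).
\end{equation}
There is a mode exactly when the left side vanishes.

We evaluate the integral by Laplace's method. On $[r_c-d,r_c+d]$ we have $\int w\,dr\asymp cP(r_c)$. With weight $w$, the averages of $r-r_c$, $(r-r_c)^2$ and $\ell^3$ are $O(k)$, $k/W''(r_c)+O(k^2)$ and $O(c^3)$. Also $\varpi=\Omega_c+\Omega'(r_c)(r-r_c)+O(\ell^2)$ and $\Sigma=D^2/B+O(k)$. Dividing (\ref{match}) by $-m^2(\Sigma/\Delta)_{r_c}\int w\,dr$, we obtain the dispersion relation
\begin{equation}\label{disp}
\Big(\frac{\omega-m\Omega_c}{mc}\Big)^2+\Big[\frac{\Omega'^2}{W''}-\frac{\Delta B^2}{D^4}\Big]_{r_c}+O(c+m^2c^2)=0 .
\end{equation}
The remainder is analytic and uniformly bounded as stated on $\mathcal D$. By (\ref{kep}) and the identity $4\mathcal P-\mathcal K=3\Delta$,
\[
\frac{\Omega'^2}{W''}-\frac{\Delta B^2}{D^4}
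=\frac{\Delta B^2}{D^4}\Big(\frac{4\mathcal P}{\mathcal K}-1\Big)
=\frac{3}{(\tau^t)^4\mathcal K}=\Gamma^2 .
\]
The shear term thus exceeds the restoring term for every spin. By Rouch\'e's theorem (\ref{disp}) has exactly one root in $\mathcal D$, and that root satisfies (\ref{growth}). This proves (B).

\subsection{The outer shock}

Keep $m$ and $\omega\in\mathcal D$ as above. The post-shock flow passes through $\rin$, and $\rsh>r_c+2d$. The bound (\ref{input}) on $z_{\rm L}$ is unchanged. We must remove the vorticity from (\ref{system}) and recover the bound on $z_{\rm R}$.

On $[r_c+d,\rsh]$ we have $M=O(c)$, $-b\asymp1/k$ and $|\sigma|\asymp m$. By (\ref{twoshocks}) and (\ref{data}), at the shock
\begin{equation}\label{outerdata}
|R|\asymp1/m,\qquad |I|/P\asymp m,\qquad |q|\le Cm^2 .
\end{equation}
Since $|v^r|\asymp cM\asymp c/w$ and $w(\rsh)\asymp1/c$, on this interval
\begin{equation}\label{T}
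-\frac{dT}{dr}\asymp\frac{P(r)}{kP(\rsh)},\qquad 1+CT\ge e^{(\rsh-r)/(Ck)} .
\end{equation}
From (\ref{sources}) and (\ref{qdecay}),
\[
|f_1|+\frac{|f_2|}{m^2P}\le Ce^{-mcT/C}\qquad\text{on }[r_c+d,\rsh].
\]
For $r\le r_c+d$ we have $T\ge e^{1/(Ck)}$, while $|\sigma|\ge c/C$ and $w\le e^{C/k}$. There $f_1$ and $f_2$ are bounded by $\exp(-e^{1/(Ck)})$, even after multiplication by any factor $e^{C/k}$. We call such quantities negligible.

Let $(R_0,I_0)$ be the regular homogeneous solution, normalized by $R_0(r_c-d)=1$. Let $(R_p,I_p)$ be the regular solution of (\ref{system}) with $R_p(r_c-d)=0$. It is analytic in $\omega$. Every solution of (\ref{system}) satisfies
\begin{equation}\label{green}
(R_0I-I_0R)'=R_0f_2-I_0f_1 ,
\end{equation}
and $R_0I-I_0R\to0$ at $\rin$ exactly when the solution is regular. Hence
\[
I_p(r_c-d)=\int_{\rin}^{r_c-d}(R_0f_2-I_0f_1)\,dr .
\]
On this interval $\Imp(\omega-m\varpi)^2\le-c\,|\omega-m\varpi|^2/C$, by (\ref{signs}). Taking first the imaginary and then the real part of (\ref{energy}), and using (\ref{input}), we get
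\[
\int_{\rin}^{r_c-d}\Big(P|R_0'|^2+\frac{m^2w}{\Sigma}|R_0|^2\Big)dr\le\frac Cc\,|I_0(r_c-d)|\le e^{C/k}.
\]
By the Cauchy--Schwarz inequality, $I_p(r_c-d)$ is negligible.

For $r\ge r_c-d$ put $N=|R_p|+(c/m)|I_p|/P$. Since $|Q|/P\le Cm^2/k$, Eq.~(\ref{system}) gives
\[
N'\le\big[\max(-b,0)+Cm/c\big]N+|f_1|+\frac cm\frac{|f_2|}{P}.
\]
We apply Gronwall's inequality. The amplification between any two points is at most $e^{C/k}$, so the contributions from $r\le r_c+d$ remain negligible. For the rest, (\ref{T}) gives
\[
e^{Cm(\rsh-r)/c}\le(1+CT)^{C\varepsilon}\le C(1+T)^{1/2}
\]
when $\varepsilon$ is small. Up to negligible terms, therefore,
\begin{align*}
N(\rsh)&\le C\int_{r_c+d}^{\rsh}\frac{P(r)}{P(\rsh)}(1+T)^{1/2}e^{-mcT/C}\,dr\\
&\le Ck\int_0^\infty(1+T)^{1/2}e^{-mcT/C}\,dT\le Cc^{1/2}m^{-3/2}.
\end{align*}

Now subtract $(R_p,I_p)$ from the solution with the shock data (\ref{data}). The difference solves the homogeneous equation (\ref{wave}) and is analytic in $\omega$. It is regular at $\rin$ exactly when the original solution is. By (\ref{outerdata}) and the bound on $N$, its logarithmic derivative at the shock satisfies
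\[
k|z|\le C\big[m^2c^2+c\,(mc)^{1/2}\big].
\]
For small $\varepsilon$ this is condition (ii) of Lemma~\ref{lem:transport}, with $r_2=\rsh$. So (\ref{input}) holds, and the argument of Sec.~\ref{sec:B} gives a root of (\ref{disp}) satisfying (\ref{growth}). This proves the first half of (C).

\subsection{The inner shock}

An axisymmetric instability is expected here from Nakayama's criterion of post-shock acceleration \cite{Nakayama}. We give a proof for the conditions (\ref{jump}).

Take $m=0$ and $\omega=i\gamma$ with $k\le\gamma\le L$. The system (\ref{system}) and the data (\ref{data}) are then real. Put $\ell_s=\rsh-\rin\asymp c\sqrt L$. By (\ref{twoshocks}) and (\ref{data}), at the shock $R$ and $I$ are positive, with
\begin{equation}\label{innerdata}
R\asymp\ell_s/\gamma,\qquad I\asymp\gamma/c,\qquad |q|\le C\gamma(\ell_s+\gamma).
\end{equation}

Since $Q<0$, the regular homogeneous solution can be chosen with $R_0$ and $I_0$ positive and increasing. Their ratio $Z=I_0/R_0$ obeys
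\[
PZ'=Z_*^2-Z^2,\qquad Z_*=\frac{\gamma\sqrt{\Sigma/B}}{cM},\qquad Z(\rin)=Z_*(\rin).
\]
So $Z$ stays between the minimum and the maximum of $Z_*$. As $M$ decreases from $1$ to $M_+\asymp c$,
\begin{equation}\label{Z}
\frac{\gamma}{Cc}\le Z(\rsh)\le\frac{C\gamma}{k}.
\end{equation}
By (\ref{green}), there is a mode when the continuous real function
\[
E(\gamma)=(I-ZR)\big|_{\rsh}-\frac1{R_0(\rsh)}\int_{\rin}^{\rsh}(R_0f_2-I_0f_1)\,dr
\]
vanishes.

Behind the shock $|v^r|\le Cc$, so $\int e^{-\gamma T}dr\le\min(\ell_s,Cc/\gamma)$. Hence $(\ell_s+\gamma)\int e^{-\gamma T}dr\le Cc$. Also $w\le C/c$ there. With (\ref{sources}), (\ref{qdecay}) and (\ref{innerdata}) we obtain
\[
\int|f_1|\,dr\le\frac{Cc}{\gamma}=O(L^{-1/2})\,R(\rsh),\qquad
\int|f_2|\,dr\le C\gamma=O(c)\,I(\rsh).
\]
Since $R_0$ and $I_0$ increase, it follows that $E=I\,[1+o(1)]-ZR\,[1+o(1)]$, with all quantities evaluated at the shock.

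Finally, $I/R\asymp\gamma^2/(k\sqrt L)$. By (\ref{Z}) this is much smaller than $Z$ at $\gamma=k$, and much larger than $Z$ at $\gamma=L$. So $E$ changes sign, and there is a growing mode with $k<\gamma<L$. This completes the proof of the theorem.

\section{Concluding remarks}

For cold gas the stability of the sonic geometry is decided by where its horizon forms. The shock-free flow has no growing mode below the threshold (\ref{lstar}), and is unstable above it. By Lemma~\ref{lem:howard} no axisymmetric analysis can detect this change. For $\lambda\in\mathcal J$ we found three stationary flows with the same angular momentum and temperature. The two that contain a shock, interpreted in \cite{Shaikh} as an acoustic white hole, are both unstable.

The instability does not weaken as the gas cools. Taking $m$ close to $\varepsilon/c$ in (\ref{growth}) gives a growth rate bounded below independently of $c$. For a Schwarzschild black hole the results reduce to
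\[
\lambda_*=4-8c^2\ln\frac1{c^2}+O(c^2),\qquad \Gamma=\frac{\sqrt3\,(1-3/r_c)}{\sqrt{r_c(r_c-6)}} .
\]
There is no conflict with the stabilization by accretion found in \cite{Blaes87,GL}. In the cold limit the inflow speed at $r_c$ is exponentially small, and Lemma~\ref{lem:transport} shows that the boundaries cannot reach the mode.

The theorem has the following limits. We have not computed $c_0$. We have not treated $\lambda=\lambda_*$, nor shocked flows whose angular momentum approaches $\lambda_{\rm ms}$ or $\lambda_{\rm mb}$ as $c\to0$. In particular we make no claim about the individual numerical examples of \cite{Shaikh}, which lie close to $\lambda_{\rm ms}$ at temperatures of order $10^{11}$\,K. Part (A) is a statement of mode stability and gives no decay rate. The model is inviscid and vertically averaged, and the nonlinear development of the instability lies outside the present analysis.

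\end{document}
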